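# A short proof of the moderate deviation principle for slow–fast diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Morse–Spiliopoulos moderate deviation principle for fully coupled slow–fast diffusions with correlated noises and an unbounded fast variable. One corrector treats the averaging and homogenization regimes together. After a cutoff, all error terms are controlled by a single supermartingale estimate. No control representation, occupation measures or growth exponents of Poisson solutions are needed. The proof also replaces the original system of exponent inequalities by one weaker growth condition, whose exponent cannot be increased in general.

## 1. Introduction

### 1.1 The theorem

Let $(X,Y)=(X^\varepsilon,Y^\varepsilon)$ be any weak solution on $[0,1]$, with values in $\mathbb R^n\times\mathbb R^d$ and fixed initial point $(x_0,y_0)$, of

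$$
dX=\Big[\frac\varepsilon\delta b+c\Big]dt+\sqrt\varepsilon\,\sigma\,dW,\qquad
dY=\frac1\delta\Big[\frac\varepsilon\delta f+g\Big]dt+\frac{\sqrt\varepsilon}\delta\,\tau\,dW. \tag{1}
$$

All coefficients are evaluated at $(X,Y)$. In the notation of Morse and Spiliopoulos [MS], our $W,\sigma,\tau$ are $(W,B)$, $(\sigma,0)$, $(\tau_1,\tau_2)$.

As $\varepsilon\to0$, let $h=h(\varepsilon)\to\infty$ and $\theta:=\sqrt\varepsilon\,h\to0$. There are two regimes:

- **Regime 1:** $(\delta/\varepsilon)/\theta\to j_1\in\mathbb R$.
- **Regime 2:** $(\varepsilon/\delta-\gamma)/\theta\to j_2\in\mathbb R$ for some $\gamma>0$.

Put $a=\tau\tau^{\mathsf T}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $\mathcal P$ be the class of Borel functions $G(x,y)$ that are $C^2$ in $x$ and satisfy $|G|+|\nabla_xG|+|\nabla_x^2G|\le C\langle y\rangle^K$ for some $C,K$. We assume:

**(H1)** $b,c,f,g,\tau\in\mathcal P$, and $g$ is bounded. The matrix $a$ is bounded, uniformly continuous and uniformly elliptic. The matrix $\sigma$ is Borel, and is Lipschitz in $x$ uniformly for $y$ in bounded sets.

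**(H2)** For some $r\ge0$ and $\Gamma>0$, for all $x$ and all $y$ outside a fixed ball, $y\cdot f\le-\Gamma|y|^{1+r}$ in Regime 1, and $y\cdot(\gamma f+g)\le-\Gamma|y|^{1+r}$ in Regime 2.

**(H3)** $|b|+|c|+|\sigma|^2\le C\langle y\rangle^{2r}$.

**(H4)** In Regime 1, $\mu_x(b)=0$ for all $x$.

Here $\mu_x(\cdot)$ is the integral in $y$ against the invariant probability measure of the operator $\mathcal L_x$ in the following table.

| | Regime 1 | Regime 2 |
|---|---|---|
| $\mathcal L_x$ | $f\cdot\nabla_y+\frac12a:\nabla_y^2$ | $(\gamma f+g)\cdot\nabla_y+\frac\gamma2a:\nabla_y^2$ |
| $\lambda$ | $c+(\nabla_y\chi)g$ | $\gamma b+c$ |
| $\alpha$ | $\sigma+(\nabla_y\chi)\tau$ | $\sigma+(\nabla_y\Phi)\tau$ |
| $\kappa_0$ | $j_1\,\mu_x\big((\nabla_y\Phi)g\big)$ | $j_2\,\mu_x\big(b-\gamma^{-1}(\nabla_y\Phi)g\big)$ |

With $\bar\lambda(x)=\mu_x(\lambda)$, the functions $\chi$ and $\Phi$ are the solutions of polynomial growth of $\mathcal L_x\chi=-b$ and $\mathcal L_x\Phi=\bar\lambda-\lambda$. They are unique up to additive constants (Proposition 2). Let $\bar X$ solve $\dot{\bar X}=\bar\lambda(\bar X)$ with $\bar X_0=x_0$, and set

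$$
\kappa(x,\eta)=\nabla\bar\lambda(x)\,\eta+\kappa_0(x),\qquad q(x)=\mu_x(\alpha\alpha^{\mathsf T}).
$$

**Theorem 1.** *Assume (H1)–(H4). In both regimes, $\eta=(X-\bar X)/\theta$ satisfies the large deviation principle (LDP) in $C([0,1];\mathbb R^n)$ with speed $h^2$ and good rate function*

$$
S(\xi)=\inf\Big\{\tfrac12\|\phi\|_{L^2}^2:\ \xi_t=\int_0^t\big[\kappa(\bar X_s,\xi_s)+q^{1/2}(\bar X_s)\phi_s\big]ds\ \text{ for all }t\Big\}.
$$

*In particular, if $q$ is invertible along $\bar X$, then*

$$
S(\xi)=\frac12\int_0^1\big(\dot\xi_s-\kappa(\bar X_s,\xi_s)\big)^{\mathsf T}q^{-1}(\bar X_s)\big(\dot\xi_s-\kappa(\bar X_s,\xi_s)\big)\,ds
$$

*for absolutely continuous $\xi$ with $\xi_0=0$, and $S(\xi)=\infty$ otherwise.*

This contains the main theorem of [MS], Theorem 2.1 there. Its Laplace form follows by Varadhan's lemma. The hypotheses compare as follows.

- Conditions 2.1, 2.2 and 2.4 of [MS] give (H1), (H2) and (H4). The coefficients there are bounded in $x$ [MS, Remark 2.2]. We read "nondegenerate" as uniformly elliptic, as required by the results of [PV2] that [MS] uses to define $\chi$ and $\Phi$.
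- Condition 2.3 is a system of inequalities for the growth exponents $q_b,q_c,q_\sigma$ of $b,c,\sigma$. It includes $q_b,q_c,q_\sigma<r$ and forces $r\ge3/4$. Hypothesis (H3) asks only that $q_b,q_c\le2r$ and $q_\sigma\le r$.
- Condition 2.5, strong well-posedness, is not needed.

The constraint $\xi_0=0$ and the invertibility of $q$ are implicit in [MS].

### 1.2 Previous work and what is new

Moderate deviations in averaging go back to Freidlin [F]; see also Guillin [G]. Guillin and Liptser [GL] treat integral functionals by combining a corrector, exponential equivalence and Puhalskii's semimartingale theory [P]. They assume independent noises, the averaging regime, linear recurrence and a decaying integrand. Their range of scales is restricted by the growth of the corrector.

The general theorem is due to [MS], and I know of no other proof in that generality. That proof uses a stochastic control representation, tightness of controlled processes and occupation measures, and "viable pairs". It proves the two Laplace bounds separately and relies on seven appendix lemmas. Later work on related models [GS, BS, HLL, Q] also uses the weak convergence method.

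We follow the outline of [GL]. Two devices make it both short and general.

1. **We treat $\delta/\varepsilon$ as an extra frozen variable.** One corrector then serves both regimes, and both formulas for $\kappa$ are the differential of one function.
2. **We use the Lyapunov function $1+\beta^2e^V$, with $\beta=\delta h/\sqrt\varepsilon$, and cut the corrector off at radius of order $\log(1/\beta)$.** Any polynomial bound on the corrector then suffices, so no exponent has to be tracked.

Sections 2 and 3 contain the proof and replace Sections 4–6 and Appendices B and C of [MS]. They use two facts of a standard kind, Propositions 2 and 3. Both are proved in the appendices from textbook results. No lemma of [MS] is used.

Throughout, $\varepsilon$ is small. The constants $C,K$ may change from line to line and do not depend on $\varepsilon$ or on the variables.

## 2. Preliminaries

### 2.1 Both regimes at once

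Put

$$
\rho=\delta/\varepsilon,\qquad \beta=\rho\theta,\qquad D=b+\rho c,\qquad F=f+\rho g.
$$

Then $\beta\to0$, and (1) becomes

$$
dX=\rho^{-1}D\,dt+\sqrt\varepsilon\,\sigma\,dW,\qquad dY=(h/\beta)^2F\,dt+(h/\beta)\,\tau\,dW. \tag{2}
$$

In both regimes $(\rho-\rho_0)/\theta\to j$, where $(\rho_0,j)=(0,j_1)$ in Regime 1 and $(\rho_0,j)=(1/\gamma,-j_2/\gamma^2)$ in Regime 2.

Regard $p=(x,\rho)$ as a parameter, with $\rho$ in a small open interval around $\rho_0$, and extend the definition of $\mathcal P$ by putting $p$ in place of $x$. Let

$$
L=L_p=F\cdot\nabla_y+\tfrac12a:\nabla_y^2.
$$

Since $g$ is bounded, (H2) gives $y\cdot F\le-\Gamma'|y|^{1+r}$ for large $|y|$, uniformly in $p$, with some $\Gamma'>0$. For $V=c_0\langle y\rangle^{1+r}$ we therefore have, as $|y|\to\infty$,

$$
e^{-V}Le^V=F\cdot\nabla V+\tfrac12a:\nabla^2V+\tfrac12\nabla V\cdot a\nabla V\le\big(-c_0\Gamma'+Cc_0^2+o(1)\big)\langle y\rangle^{2r}.
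$$

Fix $c_0>0$ small. Then, for some $c_1>0$ and all $p,y$,

$$
Le^V\le C-2c_1\langle y\rangle^{2r}e^V. \tag{3}
$$

By Khasminskii's criterion (see [PV1]), $L_p$ has a unique invariant probability measure $\mu_p$, and (3) gives $\mu_p(e^V)\le C$. Note that $\mu_{(x,\rho_0)}=\mu_x$.

Fix the Sobolev exponent $m=n+d$. The Itô–Krylov formula [K1, §2.10] for the stationary diffusion gives

$$
\mu_p(L_pv)=0\quad\text{if $v\in W^{2,m}_{\rm loc}$ and $v,\nabla v,L_pv$ have polynomial growth.} \tag{4}
$$

**Proposition 2 (correctors).** *Let $G\in\mathcal P$ and $\bar G(p)=\mu_p(G)$. The problem*

$$
L_pu=\bar G-G,\qquad u(p,0)=0,
$$

*has a unique solution $u(p,\cdot)\in W^{2,m}_{\rm loc}$ of polynomial growth, called the corrector of $G$. Moreover $u,\nabla_yu\in\mathcal P$, $\bar G\in C_b^2$, and*

$$
\partial_\rho\bar G=\mu_p\big(\partial_\rho G+(\nabla_yu)g\big). \tag{5}
$$

*Itô's formula holds for $\psi(Y_t)\,u(X_t,\rho,Y_t)$ whenever $\psi\in C_c^\infty(\mathbb R^d)$.*

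The effective drift of $X$ is $\Lambda=\bar D/\rho$. We claim that $\Lambda\in C_b^2$ and that, if $u$ is the corrector of $D$, then at $\rho=\rho_0$

$$
\Lambda=\bar\lambda,\qquad j\,\partial_\rho\Lambda=\kappa_0,\qquad \sigma+(\nabla_yu)\tau=\alpha. \tag{6}
$$

*Regime 1.* At $\rho=0$ we have $D=b$, so $\nabla_yu=\nabla_y\chi$ and $\lambda\in\mathcal P$. For every $\rho$,

$$
L_p\chi=-b+\rho(\nabla_y\chi)g=\rho\lambda-D.
$$

By (4), $\Lambda=\mu_p(\lambda)$, which also defines $\Lambda$ at $\rho=0$. Now apply Proposition 2 with $G=\lambda$.

*Regime 2.* At $\rho=1/\gamma$ we have $\gamma L_p=\mathcal L_x$ and $\gamma D=\lambda$. So $\Lambda=\bar\lambda$ and $\nabla_yu=\nabla_y\Phi$. By (5),

$$
\partial_\rho\Lambda=\gamma\mu_x\big(c+(\nabla_y\Phi)g\big)-\gamma^2\mu_x(b+c/\gamma)=-\gamma^2\mu_x\big(b-\gamma^{-1}(\nabla_y\Phi)g\big).
$$

This proves (6).

### 2.2 Exponential orders and martingales

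For a random variable or process $Z=Z^\varepsilon$, with supremum norm $\|Z\|$, write

- $Z=o_e(1)$ if $\lim_{\varepsilon}h^{-2}\log\mathbb P(\|Z\|>\zeta)=-\infty$ for every $\zeta>0$;
- $Z=O_e(1)$ if $\lim_{N\to\infty}\limsup_{\varepsilon}h^{-2}\log\mathbb P(\|Z\|>N)=-\infty$.

These symbols obey the usual rules for sums and products; for example, $o(1)\,O_e(1)=o_e(1)$.

A real continuous local martingale $M$ with $M_0=0$ and quadratic variation $[M]$ satisfies Bernstein's inequality, $\mathbb P(\|M\|\ge z,\ [M]_1\le N)\le2e^{-z^2/(2N)}$. Hence, componentwise,

$$
[M]_1=O_e(1)\quad\Longrightarrow\quad M/h=O_e(1). \tag{7}
$$

**Proposition 3 (martingale moderate deviations; cf. [P]).** *Let $q_t$ be a deterministic, continuous, positive semidefinite matrix function, and let $Q_t=\int_0^tq_s\,ds$. Let $M=M^\varepsilon$ be continuous $\mathbb R^n$-valued local martingales with $M_0=0$ and $[M]-Q=o_e(1)$. Then $M/h$ satisfies the LDP in $C([0,1];\mathbb R^n)$ with speed $h^2$ and good rate function*

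$$
I(z)=\inf\Big\{\tfrac12\|\phi\|_{L^2}^2:\ z=\int_0^\cdot q_s^{1/2}\phi_s\,ds\Big\}.
$$

## 3. Proof of Theorem 1

### 3.1 The one estimate

Define

$$
w(y)=\langle y\rangle^{2r}\min\big(e^{V(y)},\beta^{-2}\big),\qquad A=\int_0^1w(Y_t)\,dt.
$$

**Lemma 4.** $A=O_e(1)$.

*Proof.* Let $H=1+\beta^2e^V$. Since $e^V/H\ge\frac12\min(e^V,\beta^{-2})$, (3) gives $-LH/H\ge\beta^2(c_1w-C)$. By (2), the Donsker–Varadhan process [DV]

$$
H(Y_t)\exp\Big(-\frac{h^2}{\beta^2}\int_0^t\frac{LH}{H}(X_s,Y_s)\,ds\Big)
$$

is a positive local martingale, hence a supermartingale. As $H\ge1$, we get $\mathbb E\,e^{c_1h^2A}\le H(y_0)\,e^{Ch^2}$. Apply Markov's inequality. ∎

Put $R=(2/c_0)\log(1/\beta)$. Then $\beta R^K\to0$ for every $K$, and $e^V\ge\beta^{-2}$ for $|y|\ge R$. Consequently

$$
\langle y\rangle^{2r}\le w,\qquad
\langle y\rangle^{2r}1_{\{|y|\ge R\}}\le\beta^2w,\qquad
\langle y\rangle^K1_{\{|y|\le2R\}}\le C_Kw\quad\text{for every }K. \tag{8}
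$$

The last bound holds because $\langle y\rangle^K\le C_Ke^V$ and $\langle2R\rangle^K\le C_K\beta^{-2}$.

### 3.2 The truncated corrector

Fix a smooth $\psi$ that equals $1$ for $|y|\le1$ and $0$ for $|y|\ge2$. Put $\psi_R(y)=\psi(y/R)$. Integrands are evaluated at $(X_s,\rho,Y_s)$ unless indicated otherwise.

**Lemma 5.** *Let $G\in\mathcal P$ satisfy $|G|\le C\langle y\rangle^{2r}$. Let $u$ be its corrector and $v=\psi_Ru$. Then*

$$
\frac1\beta\int_0^\cdot(G-\bar G)\,ds=\frac1h\int_0^\cdot(\nabla_yv)\tau\,dW+o_e(1). \tag{9}
$$

*In particular, $\int_0^\cdot(G-\bar G)\,ds=o_e(1)$.*

*Proof.* We have $Lv=\bar G-G+E$, where

$$
E=(1-\psi_R)(G-\bar G)+uL\psi_R+(\nabla_yu)\,a\nabla\psi_R.
$$

All three terms vanish for $|y|<R$, and the last two vanish for $|y|>2R$. So by (8),

$$
|E|\le CR^K\langle y\rangle^{2r}1_{\{|y|\ge R\}}\le CR^K\beta^2w.
$$

Apply Itô's formula to $v$ and multiply by $\beta/h^2$. The difference between the two integrals in (9) equals

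$$
-\frac\beta{h^2}\,v\Big|_0^t+\int_0^t\Big(\frac E\beta+\frac{\sqrt\varepsilon}hJ\Big)ds+\frac\delta h\int_0^t(\nabla_xv)\sigma\,dW, \tag{10}
$$

where

$$
J=(\nabla_xv)D+\sigma\tau^{\mathsf T}:\nabla_x\nabla_yv+\tfrac\delta2\,\sigma\sigma^{\mathsf T}:\nabla_x^2v.
$$

Each of $|v|$, $|J|$, $|(\nabla_xv)\sigma|^2$ and $|(\nabla_yv)\tau|^2$ is at most $C\langle y\rangle^K1_{\{|y|\le2R\}}$, hence at most $Cw$.

The first term of (10) is therefore bounded by $C\beta R^K$, and the second by $C(\beta R^K+\sqrt\varepsilon)A$. The third is $\delta\,O_e(1)$ by (7) and Lemma 4. All three are $o_e(1)$, which proves (9).

By (7) again, the right side of (9) is $O_e(1)$. Multiplying by $\beta$ gives the last claim. ∎

### 3.3 Conclusion

**Step 1: linearization.** By (H3), Lemma 5 applies to $G=D$. With the corresponding $v$, put

$$
\alpha_\varepsilon=\sigma+(\nabla_yv)\tau,\qquad M=\int_0^\cdot\alpha_\varepsilon\,dW.
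$$

Write $\rho^{-1}D=\Lambda+\rho^{-1}(D-\bar D)$ in (2), subtract $\bar X$, and divide by $\theta$. Since $\rho\theta=\beta$, (6) and (9) give

$$
\eta_t=\int_0^t\frac{\Lambda(X_s,\rho)-\Lambda(\bar X_s,\rho_0)}\theta\,ds+\frac{M_t}h+o_e(1). \tag{11}
$$

By (H3) and (8),

$$
|\alpha_\varepsilon|^2\le C\big(\langle y\rangle^{2r}+\langle y\rangle^K1_{\{|y|\le2R\}}\big)\le Cw. \tag{12}
$$

So $M/h=O_e(1)$ by (7). The integrand in (11) is bounded by $C(1+|\eta_s|)$, so Gronwall's lemma gives $\eta=O_e(1)$. In particular, $X-\bar X=\theta\eta=o_e(1)$.

By Taylor's formula and (6), the same integrand equals $\kappa(\bar X_s,\eta_s)+O(\theta(1+|\eta_s|^2))+o(1)$. Hence

$$
\eta_t=\int_0^t\kappa(\bar X_s,\eta_s)\,ds+\frac{M_t}h+o_e(1). \tag{13}
$$

**Step 2: the quadratic variation.** Fix $\zeta>0$. On $\{|y|>N\}$, (12) and the last bound of (8), with exponent $K+1$, give

$$
|\alpha_\varepsilon|^2\le C\big(e^{-c_0N}+\beta^2+N^{-1}\big)w.
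$$

Choose $N$ so that this is at most $\zeta w$ for small $\varepsilon$, and so that $\mu_x(|\alpha|^21_{\{|y|>N\}})\le\zeta$ for all $x$.

On $\{|y|\le N\}$, the matrix $\alpha$ is bounded and Lipschitz in $x$. Also $\alpha_\varepsilon\to\alpha$ uniformly there, by (6) and because $\nabla_yu\in\mathcal P$. Mollifying $\alpha\alpha^{\mathsf T}1_{\{|y|\le N\}}$ in $x$ therefore gives a bounded $G\in\mathcal P$, independent of $\varepsilon$, such that for small $\varepsilon$

$$
|\alpha_\varepsilon\alpha_\varepsilon^{\mathsf T}-G|\le\zeta w,\qquad |\bar G(x,\rho_0)-q(x)|\le2\zeta.
$$

Since $\zeta$ is arbitrary, the second bound shows that $q$ is continuous. By Lemma 5, Step 1 and the Lipschitz continuity of $\bar G$,

$$
\int_0^\cdot G\,ds=\int_0^\cdot\bar G(X_s,\rho)\,ds+o_e(1)=\int_0^\cdot\bar G(\bar X_s,\rho_0)\,ds+o_e(1).
$$

With $Q_t=\int_0^tq(\bar X_s)\,ds$, it follows that

$$
\|[M]-Q\|\le\zeta(A+2)+o_e(1).
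$$

Here $A=O_e(1)$ does not depend on $\zeta$. Letting $\zeta\to0$ gives $[M]-Q=o_e(1)$.

**Step 3: contraction.** By Proposition 3, $M/h$ satisfies the LDP with rate function $I$, where $q_t=q(\bar X_t)$. By exponential equivalence [DZ, Theorem 4.2.13], so does the process $M/h+o_e(1)$ in (13).

Equation (13) says that $\eta$ is the image of this process under the continuous map $z\mapsto\xi$ defined by

$$
\xi_t=\int_0^t\kappa(\bar X_s,\xi_s)\,ds+z_t.
$$

The contraction principle [DZ, Theorem 4.2.1] gives the LDP for $\eta$ with good rate function $S$. ∎

## 4. The exponent in (H3) cannot be increased in general

Take $n=d=1$, $\delta=\varepsilon$, $x_0=y_0=0$ and $k>2$, and let

$$
dX=|Y|^k\,dt,\qquad dY=-\varepsilon^{-1}Y\,dt+\varepsilon^{-1/2}\,dW.
$$

All hypotheses except (H3) hold, with $r=1$.

The variable $Z=\varepsilon^{-1}\int_0^\varepsilon Y_t\,dt$ is a nondegenerate Gaussian whose law does not depend on $\varepsilon$. At time $t=\varepsilon$, Jensen's inequality gives $X_t\ge\varepsilon|Z|^k$, while $\bar X_t=O(\varepsilon)$. Hence, at that time,

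$$
\mathbb P(\eta_t\ge1)\ge\mathbb P(\varepsilon|Z|^k\ge1)\ge\exp(-C\varepsilon^{-2/k}).
$$

If $\varepsilon^{-1/k}\ll h\ll\varepsilon^{-1/2}$, then $\eta$ moves by $1$ within time $\varepsilon$ with probability $e^{-o(h^2)}$. This rules out an LDP in $C([0,1])$ with speed $h^2$ and a good rate function, because compact level sets are equicontinuous. The same threshold is known for large deviations of additive functionals [NT, BBLZ].

## Appendix A. Proof of Proposition 2

Results of this type are due to Pardoux and Veretennikov [PV1, PV2], from whom [MS] quotes them. See [XZ] for unbounded Hölder coefficients. We give a proof because the gradient estimate of [PV1] requires a bounded drift, as noted in [GS], and because our data are only measurable in $y$.

We work componentwise. Write $B_N$ for the ball of radius $N$ about $0$, and put

$$
\|v\|_{i,k}=\|\langle y\rangle^{-k}v\|_{W^{i,m}(\mathbb R^d)}.
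$$

Since $m>d$, we have $|v|+|\nabla v|\le C\|v\|_{2,k}\langle y\rangle^k$. In (i)–(iii) we fix $p$ and solve

$$
Lu=\ell-G,\qquad u(0)=0, \tag{14}
$$

for a function $u$ of polynomial growth and a constant $\ell$. All bounds are uniform in $p$.

**(i) Uniqueness.** Suppose $G=0$ and, changing sign if necessary, $\ell\ge0$. By (3), $Le^V\le0$ outside some $B_N$. For $\zeta>0$, the function $u-\zeta e^V$ is a subsolution there and tends to $-\infty$. By the maximum principle [GT, Theorem 9.1], it is at most $\max_{\bar B_N}u$. Letting $\zeta\to0$ shows that $u$ attains its global maximum. By the strong maximum principle [GT, Theorem 9.6], $u$ is constant. So $u=0$ and $\ell=0$.

**(ii) Existence when $|G|\le\langle y\rangle^k$.** Let $U=\langle y\rangle^{k+2}$. Since $y\cdot F\to-\infty$, we have $LU\le-\langle y\rangle^k$ outside some $B_N$ with $N\ge1$, and $LU\le C-\langle y\rangle^k$ everywhere.

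On $B_T$, with $T>4N$, solve $Lu_1=-G$ and $Lu_2=-1$ with zero boundary values [GT, Theorem 9.15]. The maximum principle gives $|u_1|\le U+Cu_2$. Comparison on $B_1$ with a small multiple of $1-|y|^2$ gives $u_2(0)\ge1/C$. Thus $\ell=u_1(0)/u_2(0)$ is bounded uniformly in $T$. The function $u=u_1-\ell u_2$ solves (14) in $B_T$ and vanishes on $\partial B_T$.

Let $u^*=\max_{\bar B_N}u\ge0$. Since $|Lu|\le C\langle y\rangle^k$, the maximum principle on $B_T\setminus B_N$ shows that

$$
z:=u^*+CU-u\ge0\quad\text{on }B_T.
$$

The Krylov–Safonov Harnack inequality [GT, Theorems 9.20 and 9.22] now gives

$$
u^*\le z(0)\le C\Big(\min_{\bar B_N}z+\|Lz\|_{L^\infty(B_{4N})}\Big)\le C.
$$

The same argument applies to $-u$. So $|u|\le CU$, uniformly in $T$.

Choose $K$ with $|F|\le C\langle y\rangle^K$. Rescaling the ball of radius $\langle y\rangle^{-K}$ about $y$ to unit size makes the drift bounded. The interior estimate [GT, Theorem 9.11] thus bounds the $W^{2,m}$ norm of $u$ on that ball by a fixed power of $\langle y\rangle$, provided $|y|<T-2$. Letting $T\to\infty$ along a subsequence, we obtain a solution of (14) on $\mathbb R^d$ with $\|u\|_{2,k'}+|\ell|\le C$ for some $k'=k'(k)$. By (4), $\ell=\mu_p(G)$.

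**(iii) Existence when $\|G\|_{0,k}\le1$.** We use the following standard fact [K2]. If $\tilde L$ is uniformly elliptic, with bounded coefficients and uniformly continuous leading coefficients, then $\nu-\tilde L:W^{2,m}(\mathbb R^d)\to L^m(\mathbb R^d)$ is invertible for large $\nu$. The constants depend only on $d$, $m$, the coefficient and ellipticity bounds, and the modulus of continuity.

Conjugating by $\langle y\rangle^k$, we obtain $z$ with $\nu z-\frac12a:\nabla^2z=G$ and $\|z\|_{2,k}\le C$. The function $G+Lz=\nu z+F\cdot\nabla z$ has polynomial growth. Apply (ii) to it and add $z-z(0)$ to the solution. This solves (14).

We now have a linear solution operator $\mathcal S_p:G\mapsto(u,\ell)$ satisfying

$$
\|u\|_{2,k'}+|\ell|\le C\|G\|_{0,k}, \tag{15}
$$

where $k'$ and $C$ depend on $k$ but not on $p$.

**(iv) Dependence on $p$.** Say that a family $(v_p)$ is of class $C^l(W^i)$ if $p\mapsto v_p$ is $C_b^l$ for one of the norms $\|\cdot\|_{i,k}$. By dominated convergence, $C^l(W^0)$ is preserved under multiplication by functions that are $C^l$ in $p$ and are, with their $p$-derivatives, polynomially bounded in $y$. In particular, $\mathcal P\subset C^2(W^0)$.

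We claim that if $G\in C^l(W^0)$ with $l\le2$, and $(u_p,\ell_p)=\mathcal S_pG_p$, then $u\in C^l(W^2)$ and $\ell\in C_b^l$. By uniqueness,

$$
\mathcal S_{p'}G_{p'}-\mathcal S_pG_p=\mathcal S_p\big[G_{p'}-G_p+(L_{p'}-L_p)u_{p'}\big].
$$

Together with (15), this proves the case $l=0$. For $l\ge1$, dividing by the increment gives, for each partial derivative $\partial$ in $p$,

$$
\partial(\mathcal S_pG_p)=\mathcal S_p\big[\partial G_p+(\partial L_p)u_p\big]. \tag{16}
$$

By the claim for $l-1$, the bracket is of class $C^{l-1}(W^0)$. Applying the claim for $l-1$ to the bracket completes the induction.

For $G\in\mathcal P$ we conclude that $\bar G\in C_b^2$ and, by Sobolev embedding, that $u,\nabla_yu\in\mathcal P$. Since $\partial_\rho L_p=g\cdot\nabla_y$, the second component of (16) is (5).

**(v) Itô's formula.** Fix $\varepsilon$ and let $v=\psi u$. The map $x\mapsto v(x,\cdot)$ is $C_b^2$ into $W^{2,m}(\mathbb R^d)$. We take $Lv$ to be the everywhere defined function $\psi(\bar G-G)+uL\psi+(\nabla_yu)a\nabla\psi$.

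Mollify $v$ in $y$ to obtain $C^2$ functions $v_i$. In Itô's formula for $v_i$, all integrands converge uniformly, except possibly $Lv_i$. Put $\Delta_i=Lv_i-Lv$. For each $x$, both $\Delta_i$ and $\nabla_x\Delta_i$ tend to $0$ in $L^m(dy)$, boundedly in $x$. Since $m>n$, Sobolev embedding in $x$ gives

$$
\sup_{|x|\le N}|\Delta_i(x,\cdot)|\to0\quad\text{in }L^m(dy).
$$

Let $T_N$ be the exit time of $(X,Y)$ from the ball of radius $N$. Since $Y$ is a nondegenerate Itô process, Krylov's estimate [K1, §2.2] gives

$$
\mathbb E\int_0^{1\wedge T_N}|\varphi(Y_t)|\,dt\le C_{N,\varepsilon}\|\varphi\|_{L^m}
$$

for every Borel $\varphi$. So the remaining term converges up to time $1\wedge T_N$. Let $N\to\infty$. ∎

## Appendix B. Proof of Proposition 3

It suffices to work along an arbitrary sequence $\varepsilon\to0$. Choose $\zeta_\varepsilon\to0$ so slowly that

$$
h^{-2}\log\mathbb P(\|[M]-Q\|\ge\zeta_\varepsilon)\to-\infty.
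$$

From the first time at which $|[M]_t-Q_t|=\zeta_\varepsilon$, replace $dM$ by $q_t^{1/2}dW'$, where $W'$ is an independent Brownian motion. The new family is exponentially equivalent to the old one. So we may assume that $\|[M]-Q\|\le\zeta_\varepsilon$ almost surely.

Bernstein's inequality on each of the intervals $[i/k,(i+1)/k]$ gives

$$
\limsup_{\varepsilon\to0}h^{-2}\log\mathbb P\Big(\sup_{|t-s|\le1/k}|M_t-M_s|>\zeta h\Big)\le-\zeta^2k/C.
$$

Hence $M/h$ is exponentially tight [FK, Theorem 4.1].

Let $\nu$ be a finite $\mathbb R^n$-valued measure on $[0,1]$ and put $\varphi_t=\nu([t,1])$. Then $\int M\cdot d\nu=\int\varphi\cdot dM$. Since $\varphi$ has bounded variation, integration by parts shows that this stochastic integral has quadratic variation $\|q^{1/2}\varphi\|_{L^2}^2+O(\zeta_\varepsilon)$, with a deterministic bound on the error. The associated exponential martingales have mean one, so

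$$
h^{-2}\log\mathbb E\exp\Big(h\int M\cdot d\nu\Big)\longrightarrow\Psi(\nu):=\tfrac12\|q^{1/2}\varphi\|_{L^2}^2.
$$

The abstract Gärtner–Ellis theorem [DZ, Corollary 4.6.14] states that an exponentially tight family with a finite, Gateaux differentiable limit $\Psi$ satisfies the LDP with good rate function the Legendre transform $\Psi^*$.

It remains to identify $\Psi^*$. The function $I$ is convex. Its level sets are compact, being images of closed balls of $L^2$ under a compact operator. Its Legendre transform is

$$
I^*(\nu)=\sup_{\phi\in L^2}\Big[\int_0^1q_t^{1/2}\varphi_t\cdot\phi_t\,dt-\tfrac12\|\phi\|_{L^2}^2\Big]=\Psi(\nu).
$$

By convex duality, $\Psi^*=I$. ∎
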